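# A short proof of the characterization of properly displayable distributive logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greco, Ma, Palmigiano, Tzimoulis and Zhao proved that, over distributive lattice expansions, analytic inductive axioms, primitive axioms, analytic structural rules and special structural rules have the same expressive power. We give a short, self-contained proof. One inequality turns an analytic rule directly into a special rule and a primitive axiom. One variable-elimination argument, applied first to elements and then to filters, turns axioms into rules and proves conservativity. The algorithm ALBA, canonical extensions and canonicity are not used.

## 1. Introduction

### Known results

Kracht [12] characterized the properly displayable tense logics as those axiomatized by primitive axioms. Ciabattoni and Ramanayake [4] gave translations between axioms and analytic rules for a broad class of display calculi. They proved the reduction to primitive axioms for classical tense logic.

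The theorem for arbitrary normal distributive lattice expansions (DLEs) is due to Greco, Ma, Palmigiano, Tzimoulis and Zhao [G]. It has three parts, each an equivalence over perfect DLEs:

- analytic inductive inequalities translate into quasi-special analytic rules (Proposition 59);
- analytic rules translate into analytic inductive inequalities in the language with residuals (Proposition 61);
- analytic rules translate into special rules and primitive inequalities (Propositions 64 and 65, Corollary 66).

That the resulting calculus captures exactly the original logic rests on the canonicity of inductive inequalities [5, 6]. Later work constructs cut-free derivations of the axioms [2] and treats further axioms with more general rules [7]. The translations of [G] remain the standard reference (see [8, Proposition 2.3]), and I know of no shorter proof of the whole result.

### What is new

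The proof below simplifies three steps.

1. **From rules to special rules and axioms.** In [G] a rule is converted into an inequality, which is then rearranged. That inequality and a primitive candidate are each run through ALBA, and the outputs are compared using completely prime elements. Section 3.2 replaces this chain by one finite telescoping estimate. It gives Proposition 61 and Corollary 66 together, in every residuated DLE, perfect or not.
2. **Conservativity.** The canonicity theorem is replaced by checking that three elementary facts about elements also hold for filters (Section 4.2).
3. **From axioms to rules.** The idea is the known one, Ackermann elimination [3, 4, G]. Signs reduce the eight families of subterms and four adjunction rules of [G] to a single case (Section 3.1).

The only substantial result we import is Belnap's cut-elimination theorem, and Theorem 1 does not need it.

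Several ingredients are borrowed. Inequality (5) has the shape of the one in [G, Proposition 64], which generalizes [4, Lemma 5.12]. Lowering a valuation by meets appears in [G, Lemma 60]. The symmetric treatment of residuals follows Dunn [9]. The use of filters and ideals comes from constructive canonicity [10, 11].

## 2. Definitions and statement

### Signs

The language $\mathcal L$ has $\wedge,\vee,\top,\bot$ and two families of connectives, $\mathcal F$ and $\mathcal G$. Each argument place is marked monotone or antitone. A *DLE* is a bounded distributive lattice $A$ with operations for these connectives. Each $f\in\mathcal F$ sends finite joins in a monotone place, and finite meets in an antitone place, to joins. The condition on $g\in\mathcal G$ is dual. Empty joins and meets are included.

Let $A^+=A$, and let $A^-$ be a disjoint copy with the order reversed. Write $\sqsubseteq,\sqcup,\sqcap,0,1$ for the order and lattice operations of either copy, and $\bar a$ for the copy of $a$ with the other sign. For $a,b$ of opposite signs, put

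$$a\bowtie b\iff a\sqsubseteq\bar b .$$

This relation is symmetric, and downward closed in both arguments. For $a\in A^+$ and $b\in A^-$ it says $a\le b$.

Regard $\wedge,\top$ and each $f\in\mathcal F$ as maps into $A^+$. Regard $\vee,\bot$ and each $g\in\mathcal G$ as maps into $A^-$. A monotone place gets the sign of the output, and an antitone place gets the other sign. We call the connectives, so signed, *operators*. In particular, $\sqcap$ and $1$ of either sign are operators. The DLE axioms say that every operator is *additive*: it preserves $\sqcup$ and $0$ in each argument.

A DLE is *residuated* if each $n$-ary operator $h=h_0$ has *residuals* $h_1,\dots,h_n$ making the following $n+1$ statements equivalent:

$$h_i(a_0,\dots,\widehat{a_i},\dots,a_n)\bowtie a_i\qquad(0\le i\le n).\tag{1}$$

The hat marks an omitted argument. These are the bi-intuitionistic tense algebras of [G], and they include all perfect DLEs. The language $\mathcal L^*$ adds symbols for the residuals, which also count as operators.

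We write $\ominus$ for a residual of $\sqcap$. For $a,b$ of opposite signs,

$$a\ominus b\sqsubseteq d\iff a\sqsubseteq\bar b\sqcup d.\tag{2}$$

So $a\ominus b$ is the co-implication $a-b$ when $a$ is positive, and the implication $b\to a$ when $a$ is negative.

### Rules and inequalities

A *literal* is a signed variable. A *structure* is built from literals by operators, respecting signs. A *polynomial* may also use $\sqcup$ and $0$. Both are signed $\mathcal L^*$-formulas.

A *sequent* is $S\bowtie T$, where $S,T$ are structures of opposite signs. In display notation it is $S\vdash T$ when $S$ is positive. The signs $+$ and $-$ are precedent and succedent position, and our structures are the left- and right-sided ones of [G].

A rule $\Gamma\Rightarrow C$ has a finite set $\Gamma$ of sequents as premises and a sequent $C$ as conclusion. It is valid if every valuation satisfying $\Gamma$ satisfies $C$. A premise without variables is *closed*.

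- A rule is **analytic** if no variable occurs twice in $C$ and every literal of $\Gamma$ occurs in $C$. This is what Belnap's conditions C1–C7 require of a structural rule scheme.
- An analytic rule is **special** if it has the form $S_1\bowtie y,\dots,S_r\bowtie y\Rightarrow S\bowtie y$, where the literal $y$ does not occur in $S,S_1,\dots,S_r$.
- An inequality is **primitive** if it has the form $P\sqsubseteq Q$, where $P,Q$ are polynomials without $0$, no variable occurs twice in $P$, and no variable occurs with both signs.

An inequality $s\le t$, that is, $+s\bowtie -t$, is **analytic inductive** if it can be written $C(\overline{B_1},\dots,\overline{B_m})$ so that the following hold.

**(I1)** The $B_i$ are polynomials. The expression $C(x_1,\dots,x_m)$ has the form $P\bowtie Q$, for polynomials $P,Q$ in fresh literals $x_i$, each occurring once.

**(I2)** The literals of the original variables can be listed as $p_1,\bar p_1,\dots,p_n,\bar p_n$ with this property: if $\bar p_k$ occurs in one argument of an operator in some $B_i$, then the other arguments contain only literals among $p_1,\dots,p_{k-1}$.

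This is [G, Definition 55] in signed notation. The Skeleton nodes there are the operators and $\sqcup$, and the PIA nodes are the same connectives with the opposite sign. Cutting each branch above its first non-Skeleton node shows that (I1) means "every branch is good". The $p_k$ are the critical literals, listed along a linear extension of the dependency order. The SRR nodes of $\overline{B_i}$ are the operators of arity at least two in $B_i$, so (I2) is the inductive condition. As in the grammar of [G, §6.3], $\top$ and $\bot$ may occur anywhere, and other nullary connectives are classified like those of positive arity.

### The theorem

Call rules or inequalities *equivalent* if they are valid in the same residuated DLEs.

**Theorem 1.**

**(a)** Every analytic inductive $\mathcal L^*$-inequality can be effectively transformed into an equivalent finite set of analytic rules without closed premises.

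**(b)** Every analytic rule without closed premises can be effectively transformed into an equivalent special rule with the same number of premises, and into an equivalent primitive $\mathcal L^*$-inequality.

**(c)** Every primitive inequality is analytic inductive.

Special rules are quasi-special in the sense of [G], so Theorem 1 contains all three results listed in the introduction. The restriction on closed premises is also present in [G]: the proof of Proposition 61 starts with a variable displayed in every premise. Section 5 shows that it is necessary.

For a set $\Sigma$ of inequalities, let $\mathbf L^*+\Sigma$ consist of the $\mathcal L^*$-inequalities valid in all residuated DLEs validating $\Sigma$. For $\Sigma$ in $\mathcal L$, define $\mathbf L+\Sigma$ in the same way, using $\mathcal L$ and all DLEs. By the Lindenbaum–Tarski construction, these are the axiomatic extensions of the basic logics.

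The basic display calculi $\mathbf{DL}$ and $\mathbf{DL}^*$ are recalled in Section 4. An $\mathcal L$-logic is *properly* (respectively *specially*) *displayable* if it is the set of inequalities derivable in $\mathbf{DL}+R$ for some set $R$ of analytic (respectively special) rules. Closed premises are allowed here.

**Theorem 2.**

**(a)** For an $\mathcal L$-logic the following are equivalent:

1. it is properly displayable;
2. it is specially displayable;
3. it is the $\mathcal L$-fragment of $\mathbf L^*+\Sigma$ for a set $\Sigma$ of primitive inequalities;
4. it is the $\mathcal L$-fragment of $\mathbf L^*+\Sigma$ for a set $\Sigma$ of analytic inductive inequalities.

The same holds for $\mathcal L^*$-logics and $\mathbf{DL}^*$, without passing to a fragment. Finite sets of rules correspond to finite sets of axioms.

**(b)** If $\Sigma$ is a set of analytic inductive $\mathcal L$-inequalities, then the $\mathcal L$-fragment of $\mathbf L^*+\Sigma$ is $\mathbf L+\Sigma$. Hence $\mathbf{DL}$, extended by the rules that Theorem 1 computes from $\Sigma$, derives exactly $\mathbf L+\Sigma$.

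## 3. Proof of Theorem 1

We use three facts about residuated DLEs.

**(F1) Display.** Given an occurrence of a literal $z$ in a sequent, the sequent is equivalent to some $z\bowtie T$, where $T$ contains exactly the other literal occurrences. To obtain it, use (1) to remove the operators above $z$, outermost first.

**(F2) Expansion.** We have $a\sqcup b\bowtie c$ iff $a\bowtie c$ and $b\bowtie c$, and we always have $0\bowtie c$. An element is determined by the elements it is $\bowtie$-related to. By (1), all operators, residuals included, are therefore additive, and so monotone.

It follows that a polynomial is the join of its *summands*. These are the structures obtained by replacing each $\sqcup$ by one of its arguments and discarding the results that contain $0$. Thus $P\bowtie Q$ is equivalent to its *expansion*: the finite set of sequents $S\bowtie T$ with $S$ a summand of $P$ and $T$ a summand of $Q$.

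**(F3) Substitution.** Let $\Delta(z)$ be a finite set of sequents in which $\bar z$ does not occur, and fix the values of the other literals. For any value $u$, $\Delta(u)$ holds iff $\Delta(a)$ holds for some element $a\sqsupseteq u$.

Here (F3) is just monotonicity. We state it in this form because Section 4.2 uses more general values.

### 3.1 From axioms to rules: proof of (a)

Take an inequality $C(\overline{B_1},\dots,\overline{B_m})$ satisfying (I1) and (I2). Expand $C$ and treat each resulting sequent separately, dropping the $x_i$ and $B_i$ that no longer occur. So we may assume that $C$ is a sequent.

The statement $x_i\bowtie B_i$ means $x_i\sqsubseteq\overline{B_i}$. By monotonicity, the inequality is valid iff, for all values of the $x_i$,

$$\exists p_1\dots\exists p_n\,\bigl(x_1\bowtie B_1\ \&\ \cdots\ \&\ x_m\bowtie B_m\bigr)\ \Longrightarrow\ C(x_1,\dots,x_m).\tag{3}$$

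Expand the premises into a set $\Gamma$ of sequents. Any two leaves of a summand of $B_i$ lie in different arguments of some operator of $B_i$. By (I2), each sequent in $\Gamma$ therefore has the following property.

> $(*)$ It contains some $x_i$. If it contains an occurrence of $\bar p_k$, then all its other literal occurrences are among $x_1,\dots,x_m,p_1,\dots,p_{k-1}$.

We eliminate $p_n$. Display the sequents containing $\bar p_n$ as $U_j\bowtie\bar p_n$. Together they say $U\sqsubseteq p_n$, where $U=\bigsqcup_jU_j$ (so $U=0$ if there are none). By $(*)$, the literals of $U$ are among the $x_i$ and $p_1,\dots,p_{n-1}$. Let $\Delta(p_n)$ be the set of remaining sequents. By (F3),

$$\exists p_n\,\Gamma\iff\Delta(U).$$

The expansion of $\Delta(U)$ again satisfies $(*)$. Indeed, only sequents containing $p_n$ are changed. They keep their $x_i$, and neither they nor $U$ contain any $\bar p_k$.

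After $n$ such steps, (3) has become a rule with conclusion $C$ whose only literals are the $x_i$. This rule is analytic, and by $(*)$ it has no closed premise. ∎

### 3.2 From rules to special rules and axioms: proof of (b)

From (2) we get

$$a\ominus b=0\iff a\bowtie b,\qquad\qquad a\sqsubseteq(a\sqcap\bar b)\sqcup(a\ominus b).\tag{4}$$

For the second formula, meet $a\sqsubseteq\bar b\sqcup(a\ominus b)$ with $a$ and distribute.

Let the conclusion of the rule be $S\bowtie T$, and put $D=S\ominus T$. By (4), the conclusion says $D=0$. Each literal of the rule occurs exactly once in $D$, so $D$ is additive in each of them.

Display the premises as $z_j\bowtie T_j$ for $1\le j\le r$, with each $z_j$ a literal. The $z_j$ need not be distinct, and may occur in any of $T_1,\dots,T_r$. Let $D_j$ be $D$ with $z_j$ replaced by $z_j\ominus T_j$. We claim that the rule is equivalent to

$$D\ \sqsubseteq\ D_1\sqcup\dots\sqcup D_r.\tag{5}$$

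*Suppose (5) is valid.* At a valuation satisfying the premises, every $z_j\ominus T_j$ is $0$. Hence every $D_j$ is $0$, and so $D=0$.

*Suppose the rule is valid.* No variable has both signs, so we may regard valuations as assignments to the literals of $D$. All our terms are monotone in these.

Given a valuation $v_0$, define $v_0\sqsupseteq v_1\sqsupseteq\dots\sqsupseteq v_r$ as follows. Put $a=v_{j-1}(z_j)$ and $b=T_j(v_{j-1})$, and obtain $v_j$ from $v_{j-1}$ by lowering the value of $z_j$ to $a\sqcap\bar b$.

Then $v_r(z_j)\sqsubseteq\bar b$ and $T_j(v_r)\sqsubseteq b$, so $v_r$ satisfies the $j$th premise. This holds for every $j$, so $D(v_r)=0$. By (4), additivity and monotonicity,

$$D(v_{j-1})\ \sqsubseteq\ D(v_j)\sqcup D_j(v_{j-1})\ \sqsubseteq\ D(v_j)\sqcup D_j(v_0).$$

Chaining these $r$ inequalities gives (5) at $v_0$. This proves the claim.

With $y$ fresh, (5) is equivalent to the special rule

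$$D_1\bowtie y,\ \dots,\ D_r\bowtie y\ \Rightarrow\ D\bowtie y .$$

Inequality (5) is also primitive, provided that when $r=0$ we write a fresh literal in place of the empty join. This does not affect validity. ∎

### 3.3 Proof of (c)

A primitive inequality $P\sqsubseteq Q$ reads $P\bowtie\overline Q$. Call the literals of $P$ and $Q$ $p_1,\dots,p_n$. Take the $B_i$ to be $Q$ and the literals $\bar p_k$ for which $p_k$ occurs in $P$. Then (I1) holds. No $\bar p_k$ lies under an operator in any $B_i$, so (I2) holds vacuously. ∎

**Example.** Let $\rightharpoonup\in\mathcal G$ be antitone in its first place and monotone in its second. Consider prelinearity, $\top\le(p\rightharpoonup q)\vee(q\rightharpoonup p)$. Put $E(x,z)=(x\rightharpoonup y)\vee(z\rightharpoonup w)$. The premises in (3) are $x\le p$, $q\le y$, $z\le q$ and $p\le w$. Elimination gives the rule

$$x\le w,\ \ z\le y\ \Rightarrow\ \top\le E(x,z).$$

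Take $S$ to be the negative side, so that $D=\top\to E=E$. Then (5) is the primitive axiom

$$E(x-w,\,z)\wedge E(x,\,z-y)\le E(x,z).$$

## 4. Proof of Theorem 2

### 4.1 The calculi, and proof of (a)

In derivations, the leaves of structures are signed formulas, and each operator $h$ has a separate structural symbol $H$. The calculus $\mathbf{DL}^*$ has the following rules:

- identity $p\bowtie\bar p$;
- cut, from $X\bowtie\bar\varphi$ and $\varphi\bowtie Y$ to $X\bowtie Y$;
- the display postulates (1);
- the *lattice rules*: weakening, contraction, exchange, associativity and unit, for structural $\sqcap$ and $1$ of either sign;
- two logical rules for each operator:

$$\frac{H(\varphi_1,\dots,\varphi_n)\bowtie Y}{h(\varphi_1,\dots,\varphi_n)\bowtie Y}\qquad\qquad\frac{X_1\bowtie\bar\varphi_1\quad\cdots\quad X_n\bowtie\bar\varphi_n}{H(X_1,\dots,X_n)\bowtie\overline{h(\varphi_1,\dots,\varphi_n)}}$$

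The calculus $\mathbf{DL}$ has the same structural symbols but only $\mathcal L$-formulas. This is [G, Definition 21] without its necessitation rules, which follow from weakening, exchange and unit.

**Lemma 3.** Let $R$ be a set of analytic rules. An inequality is derivable in $\mathbf{DL}^*+R$ iff it is valid in all residuated DLEs validating $R$. An $\mathcal L$-inequality derivable in $\mathbf{DL}^*+R$ is derivable in $\mathbf{DL}+R$.

*Proof.* The argument is standard. Soundness is immediate, reading $H$ as $h$.

For completeness, note that $\varphi\bowtie\bar\varphi$ is derivable by induction on $\varphi$. Let $X^\circ$ be the formula obtained from $X$ by replacing every $H$ by $h$. The second logical rule gives $X\bowtie\overline{X^\circ}$. The first, with the display postulates, derives $X^\circ\bowtie Y$ from $X\bowtie Y$. Using cut, $X\bowtie Y$ is therefore derivable iff $X^\circ\bowtie Y^\circ$ is.

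Derivability preorders the formulas, and the logical rules make the operators monotone. By the previous paragraph, every structural rule holds in the quotient poset. The lattice rules make it a bounded lattice. The display postulates give (1), hence distributivity and additivity as in (F2). So the quotient is a residuated DLE that validates $R$ and refutes every underivable inequality.

For the last claim we use Belnap's theorem [1, 13]: a calculus admits cut elimination if its rules satisfy C2–C7, and every cut between two principal formulas can be removed or replaced by cuts on proper subformulas. Conditions C2–C7 hold by inspection. A cut between identities yields an identity. In any other principal cut we have $X_i\bowtie\bar\varphi_i$ for all $i$, and $H(\varphi_1,\dots,\varphi_n)\bowtie Y$. Displaying and cutting each $\varphi_i$ in turn gives $H(X_1,\dots,X_n)\bowtie Y$.

A cut-free derivation contains only subformulas of its end sequent. So a cut-free derivation of an $\mathcal L$-inequality lies in $\mathbf{DL}+R$. ∎

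To prove Theorem 2(a), first remove closed premises from a given set $R$. Discard each rule having a closed premise that is underivable in $\mathbf{DL}^*+R$, and delete the closed premises of the remaining rules. This does not change derivability in $\mathbf{DL}^*+R$.

By Lemma 3, the inequalities derivable in either calculus are exactly those of its language that hold in all residuated DLEs validating $R$. By Theorem 1, the same classes of residuated DLEs are defined by analytic rules without closed premises, by special rules, by primitive inequalities and by analytic inductive inequalities. All the translations preserve finiteness. ∎

### 4.2 Filters, and proof of (b)

Clearly $\mathbf L+\Sigma$ is contained in the $\mathcal L$-fragment of $\mathbf L^*+\Sigma$. Let $R$ be the set of rules that Section 3.1 produces from $\Sigma$. By Lemma 3, the fragment consists of the inequalities derivable in $\mathbf{DL}+R$. It remains to show that $\mathbf{DL}+R$ is sound for every DLE $A$ validating $\Sigma$, although $A$ may lack residuals.

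**The model.** Interpret structures of sign $\sigma$ as filters of $A^\sigma$, including the improper one, ordered by reverse inclusion. Thus $F\sqcup G=F\cap G$ and $0=A^\sigma$. Identify each element with its principal filter; this preserves $\sqcup$ and $0$. Formulas are interpreted as elements. Put

$$F\bowtie G\iff a\bowtie b\ \text{ for some }a\in F,\ b\in G.$$

This relation is downward closed and extends the one on elements. Both $F\bowtie\bar a$ and $F\sqsubseteq a$ mean $a\in F$.

For an operator $h$ of $\mathcal L$, let $\rho(a_0,\dots,a_n)$ mean $h(a_1,\dots,a_n)\bowtie a_0$. For $0\le i\le n$, define

$$h_i(F_0,\dots,\widehat{F_i},\dots,F_n)=\{\,\bar a_i:\ \rho(a_0,\dots,a_n)\text{ for some }a_j\in F_j\ (j\ne i)\,\}.$$

This is a filter: by additivity $\rho$ defines an ideal in each coordinate, and two choices of witnesses $a_j$ can be replaced by their meets. The $h_i$ are monotone, and $h_0$ agrees with $h$ on elements.

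**The three facts hold for filters.**

- (F1): Each statement in (1) says that $\rho$ meets $F_0\times\dots\times F_n$. So they are equivalent.
- (F2): Suppose $a\bowtie c$ and $b\bowtie d$ witness $F\bowtie K$ and $G\bowtie K$. Then $a\sqcup b\bowtie c\sqcap d$ witnesses $F\sqcup G\bowtie K$. The converse and $0\bowtie K$ are clear. A filter is determined by the elements it is related to. Additivity and expansion follow as before.
- (F3): By the definitions, the truth of $\Delta(u)$ is witnessed by one member of the filter $u$ for each occurrence of $z$. The meet $a$ of these finitely many members satisfies $u\sqsubseteq a$ and $\Delta(a)$. The converse is monotonicity.

**The rules of $R$ are sound.** Let the $x_i$ range over filters and the $p_k$ over elements. The expressions $C$ and $B_i$ use only connectives of $\mathcal L$, so on elements they are evaluated as in $A$. Since the axiom is valid in $A$, monotonicity gives (3). The passage from (3) to the rule used only (F1)–(F3). Hence the rule holds for all filters.

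**The rules of $\mathbf{DL}$ are sound.** The display postulates are (1). The lattice rules hold because $F\sqcap G$ is the filter generated by $F\cup G$, and $1$ is the filter $\{1\}$. Identity is clear, and the first logical rule holds because $H$ agrees with $h$ on elements. Since $X\bowtie\bar\varphi$ means $X\sqsubseteq\varphi$, cut and the second logical rule are instances of monotonicity.

Every inequality derivable in $\mathbf{DL}+R$ therefore holds in $A$. ∎

## 5. The two qualifications are necessary

This section is not needed for the proof. It shows that the two qualifications shared with [G, Proposition 61] cannot be dropped.

**Closed premises must be excluded in Theorem 1(b).** Let $\Diamond\in\mathcal F$ be monotone. The analytic rule $\Diamond\top\le\bot\Rightarrow x\le y$ is valid in the product $\mathbf 2\times\mathbf 2$ with $\Diamond(a,b)=(a,0)$. It fails in the second factor, which is a homomorphic image. So it is not equivalent to any set of inequalities.

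**The axioms in Theorem 2(a) must be allowed to use residuals.** Take monotone $\Diamond\in\mathcal F$ and $\Box\in\mathcal G$, and let $\blacksquare$ be the residual of $\Diamond$. Let $L$ be the $\mathcal L$-logic displayed by the premise-free analytic rule $\top\le\Box\bot\vee\blacksquare\bot$. Since $\Diamond\blacksquare\bot=\bot$, Lemma 3 shows that $L$ contains $\Diamond\top\le\Diamond\Box\bot$.

On $\mathbf 2\times\mathbf 2$ put $\Diamond(a,b)=(b,0)$. Let $A$ have $\Box(a,b)=(a,b)$, and let $A'$ have $\Box(a,b)=(a,1)$. The rule holds in $A'$. It also holds in the image of $A$ under the second projection, where $\Diamond$ is constantly $0$.

Let $s\le t$ be an analytic inductive $\mathcal L$-inequality in $L$. By the last observation, it holds in the second coordinate of $A$. By (I1), no $\Box$ in $t$ lies under a $\Diamond$, so the first coordinate of $t$ is the same in $A$ and $A'$. Also $s^A\le s^{A'}\le t^{A'}$. Hence $s\le t$ holds in the first coordinate of $A$ as well.

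Thus $A$ validates every analytic inductive $\mathcal L$-inequality in $L$, yet it refutes $\Diamond\top\le\Diamond\Box\bot$. The properly displayable logic $L$ has no analytic inductive axiomatization within $\mathcal L$.
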